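\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem*{remm}{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Qpb}{\overline{\mathbf{Q}}_p}
\newcommand{\hw}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\wt}[2]{\langle #1,#2\rangle^{\mathrm{wt}}}
\newcommand{\cy}[2]{\langle #1,#2\rangle^{\mathrm{cyc}}}
\newcommand{\cc}[2]{\langle #1,#2\rangle^{\mathrm{cc}}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Fil}{\mathrm{Fil}}
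\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\neko}{Nekov\'a\v{r}}

\begin{document}

\title[A reciprocity law for the height-weight pairing]{A reciprocity law for the height-weight pairing and the non-vanishing of $p$-adic regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A/\Q$ be an elliptic curve with good ordinary or split multiplicative reduction at a prime $p$. The expected leading term of its two-variable $p$-adic $L$-function involves the determinant of the height-weight pairing, which is defined by global Galois cohomology. We prove a reciprocity law for this pairing: its variation along a pencil of algebraic points is a sum of local terms, and the term at $p$ is a double integral. For a pencil of any rank $r\geq2$ with doubly transitive monodromy, we deduce that on all but finitely many rational fibres the height-weight regulator is non-zero and the skew-symmetric pairing of the central critical line has maximal rank.
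\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $A/\Q$ and a prime $p>3$ at which $A$ has either good ordinary or split multiplicative reduction. Write $V$ for the rational $p$-adic Tate module of $A$. The Hida family of $A$ and the cyclotomic character deform $V$ in two variables $(k,s)$, with $V$ at the point $(2,1)$.

For a number field $K$, \neko's extended Selmer group of $V$ contains $A(K)\otimes\Q_p$. In the multiplicative case it also contains a Tate period $q_w$ for each place $w|p$. The deformation equips this group with Venerucci's \emph{height-weight pairing} \cite{Ven}, which has the shape
\begin{equation}\label{eq:shape}
\hw{a}{b}_K=(k-s-1)\cdot\wt{a}{b}_K-(s-1)\cdot\wt{b}{a}_K
\end{equation}
for a single $\Q_p$-valued form, the \emph{weight pairing} (see Section \ref{sec:pairing}). Dividing by $[K:\Q]$ gives Galois-invariant pairings on $A(\overline\Q)$, which we write without a subscript.

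The determinant of \eqref{eq:shape} is the regulator that should govern the leading term of the two-variable $p$-adic $L$-function. For split multiplicative $p$ and analytic rank one, this is Theorem C of \cite{Ven}. Such a formula gives the order of vanishing only if the regulator is non-zero, and little is known about that.

On the line $k=2$ one recovers the cyclotomic $p$-adic height, whose non-degeneracy is conjectured in \cite{Sch} and \cite{MTT}. Bertrand \cite{Ber} proved it for CM curves of rank one. It is posed as an open problem in \cite[Problem 15.1]{Ban} even for CM curves of rank two. On the central critical line $s=k/2$ one finds the skew-symmetric pairing
\[
\cc{a}{b}:=\wt{a}{b}-\wt{b}{a}.
\]
Its value on a Tate period and a point is a formal group logarithm \cite[Theorem 4.2]{Ven}. For its value on \emph{two points} of a non-CM curve we know of no earlier formula and no general non-vanishing theorem. This paper supplies both for points that move in a pencil.

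\subsection{A reciprocity law}
A \emph{pencil of rank $r$} consists of the following data, all defined over $\Q$:
\begin{itemize}
\item a smooth, projective, geometrically connected curve $X$;
\item a morphism $\pi:X\to\PP^1$ of degree $n\geq2$;
\item morphisms $\phi_1,\dots,\phi_r:X\to A$ along which a non-zero invariant differential has linearly independent pull-backs.
\end{itemize}
Let $\sG$ be the positive definite symmetric matrix with $\deg(\sum n_i\phi_i)=\sum\sG_{ij}n_in_j$. For $t\in\PP^1(\Q)$ define an $r\times r$ matrix by
\[
\sH(t)_{ij}:=\sum_{\pi(x)=t}\wt{\phi_i(x)}{\phi_j(x)},
\]
where the points $x\in X(\overline\Q)$ are counted with multiplicity. For $m\in M_r(\Q_p)$ put $m(\sH):=\sum m_{ij}\sH_{ij}$.

\begin{theoremA}
Let $m\in M_r(\Q_p)$. Let $\mathcal T=\PP^1_\Z$ if $m(\sG)=0$, and $\mathcal T=\mathbf A^1_\Z$ otherwise. There are a finite set of primes $S\ni p$ and functions $\lambda_\ell:\mathcal T(\Z_\ell)\to\Q_p$ such that
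\[
m(\sH(t))-m(\sH(0))=\sum_{\ell\in S}\lambda_\ell(t)\qquad\text{for all }t\in\mathcal T(\Z).
\]
For $\ell\neq p$ the function $\lambda_\ell$ is locally constant. The function $\lambda_p$ is locally analytic, and near each point it is a double integral with leading part
\[
\sum_{\pi(x)=t}\ \sum_{i,j}m_{ij}\int^x\Big(\int\phi_j^*\eta\Big)\,\phi_i^*\omega .
\]
\end{theoremA}

Here $\omega$ is an invariant differential and $\eta$ spans the unit root line of $H^1_\dR(A/\Q_p)$. The last assertion is made precise in Section \ref{sec:double}.

Every skew-symmetric $m$ satisfies $m(\sG)=0$. Hence the central critical pairing on the fibre above a rational number $t$ depends only on the position of $t$ at finitely many primes. Unlike a height, it does not see the denominator of $t$. If the $\phi_i$ send the fibre above $0$ to torsion points, then $\sH(0)=0$ and Theorem A is a formula for the pairing itself.

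\subsection{Non-vanishing of regulators}
Call a pencil \emph{doubly transitive} if the geometric monodromy group of $\pi$ is doubly transitive. This always holds for $n=2$. Such pencils exist for every $A$ and every $r$: take a smooth curve cut out in $A^r$ by very ample divisors, and a general projection to $\PP^1$.

\begin{theoremB}
Consider a doubly transitive pencil, and let $R$ be a non-zero polynomial over $\Qpb$ in the entries of an $r\times r$ matrix.

$1.$ $R(\sH(t))\neq0$ for all but finitely many $t\in\Z$.

$2.$ If $R$ is invariant under translation by multiples of $\sG$, then $R(\sH(t))\neq0$ for all but finitely many $t\in\Q$.\\
In particular, the central critical matrix $\sH(t)-\sH(t)^{\top}$ has rank $2\lfloor r/2\rfloor$ for all but finitely many $t\in\Q$.
\end{theoremB}

If $t$ is not a branch point, its fibre is the spectrum of an \'etale $\Q$-algebra $K_t$, and the $\phi_i$ give points $P_i(t)\in A(K_t)$. Define the pairing over $K_t$ as the orthogonal sum over its factors. The \emph{height-weight regulator} $\mathcal R_t(k,s)$ is the Gram determinant of $\hw{-}{-}_{K_t}$ on the points $P_i(t)$ together with, in the multiplicative case, the Tate periods $q_w$.

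\begin{theoremC}
Consider a doubly transitive pencil of rank $r$.

$1.$ If $r\geq2$, then $\mathcal R_t(k,s)\neq0$ for all but finitely many $t\in\Q$.

$2.$ For all but finitely many $t\in\Z$, the restrictions $\mathcal R_t(2,s)$ and $\mathcal R_t(k,1)$ are both non-zero.
\end{theoremC}

\subsubsection{Application to quadratic twists}
Write $A$ as $y^2=f(x)=x^3+a_4x+a_6$, and let $A_d$ be its twist by $\Q(\sqrt d)$. Let $L_p^{\mathrm{alg}}(A_d,k,s)$ be the determinant of the two-variable Selmer complex of $A_d$ near $(2,1)$ (see Section \ref{sec:D}). The main conjecture predicts that it agrees, up to a unit, with the Mazur--Kitagawa $p$-adic $L$-function. Put $e_d=1$ if $A_d$ is split multiplicative at $p$, and $e_d=0$ otherwise.

\begin{theoremD}
Assume that $A[p]$ is an irreducible $G_\Q$-module.

$1.$ Let $A$ be split multiplicative at $p$. For all but finitely many integers $t$ such that $d=f(t)$ is a square in $\Q_p^*$,
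\[
\mathrm{ord}_{s=1}L(A_d/\Q,s)=1\iff\mathrm{ord}_{s=1}L_p(A_d/\Q,s)=2.
\]

$2.$ Let $a_4a_6\neq0$, and put
\[
x(t)=-\frac{a_6\,(t^4+t^2+1)}{a_4\,t^2(t^2+1)},\qquad d=f(x(t)).
\]
For all but finitely many $t\in\Q$ there are $P,Q\in A_d(\Q)$ with $\cc{P}{Q}\neq0$, and $L_p^{\mathrm{alg}}(A_d,k,s)$ vanishes to order exactly $2+e_d$ at $(2,1)$ if and only if the $p^\infty$-Selmer group of $A_d$ has corank two. When $e_d=0$, the same holds for its restriction to the line $s=k/2$.
\end{theoremD}

\begin{remm}
1. These results fall short of Schneider's conjecture, since they say nothing about a prescribed fibre. In particular they do not settle the question, left open in \cite{Ven}, of whether the Schneider height is non-zero for every curve of analytic rank one. The $p$-adic Schanuel conjecture, recently announced by OpenAI (see the discussion in \cite[Section 1]{Ble}), concerns the multiplicative group and is not used here.

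2. The use of unipotent path torsors to produce analytic functions on points is Kim's \cite{Kim}. For symmetric $m$, Theorem A is a form of the quadratic Chabauty identities of \cite{BBM} and \cite{BD1}. Wuthrich \cite{Wut} used the analytic variation of cyclotomic heights in elliptic surfaces to study their non-vanishing, and the cyclotomic half of Theorem C(2), hence Theorem D(1), is in that spirit. Balakrishnan and Dogra \cite{BD2} study quotients of fundamental groups with centre $\mathrm{Sym}^2V$ in order to bound rational points. The new observation is that the Hida deformation turns such a quotient into the central critical pairing. The family in Theorem D(2) is Mestre's \cite{Mes}.
\end{remm}

\subsection{Outline of the proofs}
The weight pairing is a triple product $c\cup a\cup b$, where $c$ is the derivative of Hida's representation. It is usually read as $(c\cup a)\cup b$, and we read it as $c\cup(a\cup b)$. When the products $a\cup b$ are summed over a principal divisor of $X$, the fundamental group of $X$ provides a global trivialisation of the sum. What remains is a collection of local classes, and $c$ is evaluated on them by local duality.

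At $p$, non-abelian Hodge theory gives the derivative of the local class, and only the ramified part of $c$ contributes to it. The resulting double integrals are algebraically independent. A non-zero polynomial in them therefore has finitely many zeros on the compact set $\mathcal T(\Z_p)$.

\medskip
\noindent\emph{Organisation of the paper.}
Section 2 writes the pairing as a triple product. Section 3 proves the reciprocity law, and Section 4 computes its term at $p$. Section 5 contains the independence statement. Theorems A--D are proved in Section 6.

\section{Selmer complexes and triple products}

\subsection{Selmer complexes}
Let $K$ be a number field, and let $S$ be a finite set of primes containing $p$ and the bad primes of $A$. The letter $w$ denotes a place of $K$ above $S$. Let $\mathfrak G$ be the Galois group of the maximal extension of $K$ unramified outside $S$ and $\infty$.

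Let $M$ be a $p$-adic representation of $\mathfrak G$ with a $G_{K_w}$-stable subspace $M_w^+$ for each $w$. An $i$-cochain of its Selmer complex \cite[Section 6.1]{Ne} is a triple of continuous cochains
\[
(z,z^+,y)\in C^i(\mathfrak G,M)\oplus\bigoplus_wC^i(K_w,M_w^+)\oplus\bigoplus_wC^{i-1}(K_w,M),
\]
and $\widetilde d(z,z^+,y)=(dz,dz^+,z^+-z-dy)$. We write $\widetilde H^i(K,M)$ for the cohomology. An equivariant bilinear map which respects the subspaces induces the product
\[
(z,z^+,y)\cup(z',z'^+,y')=\big(z\cup z',\ z^+\cup z'^+,\ y\cup z'^++(-1)^iz\cup y'\big).
\]
This product is associative and satisfies the Leibniz rule.

Define $\jmath_w:H^{i-1}(K_w,M/M_w^+)\to\widetilde H^i(K,M)$ by $\kappa\mapsto(0,d\hat\kappa,\hat\kappa)$, where $\hat\kappa$ is a cochain lifting $\kappa$. For classes $a=(z,z^+,y)$ and $b=(z',z'^+,y')$ of degree one,
\begin{equation}\label{eq:j}
a\cup\jmath_w(\kappa)=-\jmath_w(z_w^+\cup\kappa),\qquad\jmath_w(\kappa)\cup a=\jmath_w(\kappa\cup z_w^+),
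\end{equation}
\begin{equation}\label{eq:comm}
a\cup b+\mathrm{sw}(b\cup a)=0,
\end{equation}
where $\mathrm{sw}$ exchanges the factors of a tensor product. The second formula in \eqref{eq:j} is immediate. For the first, the last component of the product is $d(y\cup\hat\kappa)-z^+\cup\hat\kappa$. The left side of \eqref{eq:comm} is $-\widetilde d(z\otimes z',z^+\otimes z'^+,y\otimes y')$, with cochains multiplied pointwise.

For $M=\Q_p(1)$ and $M_w^+=0$, class field theory gives an isomorphism $\mathrm{tr}_K:\widetilde H^3(K,\Q_p(1))\cong\Q_p$ with $\mathrm{tr}_K\circ\jmath_w=\inv_w$.

\subsection{Normalised Kummer cocycles}\label{sec:norm}
Let $L/\Q_\ell$ be finite. If $\ell=p$, let $V^+\subset V$ be the line with unramified quotient $V^-$. If $\ell\neq p$, put $V^+=0$. We set
\[
Z:=V\otimes V,\qquad Z^+:=V^+\otimes V^+,\qquad\mathrm{End}(V)^+:=\{h:h(V^+)\subset V^+\}.
\]

Call a cocycle $G_L\to V$ \emph{normalised} if it takes values in $V^+$ and, when $\ell=p$ is split multiplicative, its class in $H^1(L,V^+)=L^*\widehat\otimes\Q_p$ has valuation zero. If $a$ is a Kummer cocycle of a point of $A(L)$, there is $v\in V$, unique modulo $V^+$, such that $a+dv$ is normalised. For $\ell\neq p$ this holds because $H^0(L,V)=H^1(L,V)=0$. At a good ordinary prime, a multiple of the point lies in the formal group, and $H^0(L,V^-)=0$. At a split multiplicative prime it follows from Tate's uniformisation, since the connecting map sends $H^0(L,V^-)$ onto the line spanned by the period $q_A$.

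Sending a point to $(a,a+dv_w,v_w)$ embeds $A(K)\otimes\Q_p$ in the extended Selmer group $\widetilde H^1(K,V)$, as in \cite[Section 4.2]{Ven}. In the multiplicative case, $q_w$ is the element $\pm\jmath_w(1)$ whose second component is the class of $q_A$.

\subsection{The height-weight pairing}\label{sec:pairing}
Let $\chi$ be the cyclotomic character. The Hida family of $A$ is \'etale over weight space at $k=2$. Its Galois representation therefore gives a deformation $V_\epsilon$ of $V$ over $\Q_p[\epsilon]/(\epsilon^2)$, where $\epsilon=k-2$. It has determinant $\chi\cdot(1+\epsilon\log_p\chi)$, and at $p$ it has a free unramified quotient of rank one lifting $V^-$ (see \cite{Hid} and \cite[Section 12.7]{Ne}).

Choose a linear section $\sigma$ of $V_\epsilon\to V$, and for each $w$ a section $\sigma_w$ compatible with the local subspaces. Then $(d\sigma,d\sigma_w,\sigma_w-\sigma)$ defines a class
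\[
c\in\widetilde H^1(K,\mathrm{End}(V)).
\]
Its trace is $\log_p\chi$. For $w|p$, its local component $c^+$ acts on $V^-$ by an unramified homomorphism $\delta^-$, and on $V^+$ by $\delta^+=\log_p\chi-\delta^-$.

Lifting a cocycle $(z,z^+,y)$ to $(\sigma z,\sigma_wz^+,\sigma y)$ shows that the Bockstein map of $V_\epsilon$ is $a\mapsto c\cup a$. Let $(-,-)$ be the Weil pairing. Using the trilinear form $(hv,v')$ on $\mathrm{End}(V)\times V\times V$, define
\[
\wt{a}{b}_K:=\mathrm{tr}_K(c\cup a\cup b).
\]
Define $\cy{a}{b}_K$ in the same way, with $-\log_p\chi\cdot\mathrm{id}$ in place of $c$. Then
\[
\hw{a}{b}_K:=(s-1)\cdot\cy{a}{b}_K+(k-2)\cdot\wt{a}{b}_K
\]
is the pairing of \cite[Section 4.3]{Ven}, up to a universal sign which plays no role. Since $(hv,v')+(v,hv')=\mathrm{tr}(h)(v,v')$, equation \eqref{eq:comm} gives
\begin{equation}\label{eq:fe}
\wt{a}{b}_K+\wt{b}{a}_K=-\cy{a}{b}_K .
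\end{equation}
This proves \eqref{eq:shape}. Write $\log_A$ for the formal group logarithm, normalised by Tate's uniformisation in the multiplicative case.

\begin{lemma}\label{lem:exc}
Let $p$ be split multiplicative. Distinct Tate periods are orthogonal. There is a universal sign $\varepsilon$ such that, for all $P\in A(K)$,
\[
\wt{q_w}{P}_K=0,\qquad\cy{q_w}{P}_K=\varepsilon\,\mathrm{Tr}_{K_w/\Q_p}\log_A(P),
\]
\[
\cy{q_w}{q_w}_K=-2\wt{q_w}{q_w}_K=\varepsilon\,[K_w:\Q_p]\log_p(q_A)\neq0.
\]
\end{lemma}
\begin{proof}
Let $b^+_w$ be the second component of a class $b$. By \eqref{eq:j}, up to sign, $\wt{q_w}{b}_K=\inv_w(\delta^-\cup b_w^+)$ and $\cy{q_w}{b}_K=\inv_w(\log_p\chi\cup b_w^+)$. The formulae follow from local class field theory and \eqref{eq:fe}. Finally, $\log_p(q_A)\neq0$ by \cite{BDGP}.
\end{proof}

\section{Path torsors and the reciprocity law}

Fix a pencil and a matrix $m$, and let $\mathcal T$ be as in Theorem A. Put $Y=X$ if $\mathcal T=\PP^1$. Otherwise let $Y$ be the complement in $X$ of one geometric point above $\infty$. Choose a base point $o\in Y$ above $0$, and a number field $F$ over which $Y$ and $o$ are defined. Enlarge $S$ so that $\pi$ extends to a finite morphism of smooth proper curves over $\Z[1/S]$.

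\subsection{A Heisenberg group}
Let $H$ be the rational Tate module of the Jacobian of $X$. Put $W=V^r$, and $W^\pm=(V^\pm)^r$ over a local field. The $\phi_i$ induce a surjection $\phi:H\to W$. Define an alternating map $W\times W\to Z$ by
\[
[v,v']:=\sum_{i,j}m_{ij}\big(v_i\otimes v'_j-v'_i\otimes v_j\big).
\]

Consider the class-two quotient of the Lie algebra of the $\Q_p$-unipotent fundamental group of $(Y_{\overline\Q},o)$. It is a central extension of $H$ by $\bigwedge^2H$ if $Y\neq X$, and by the cokernel of $H_2(X_{\overline\Q},\Q_p)=\Q_p(1)\to\bigwedge^2H$ if $Y=X$.

The $(i,j)$-term of the bracket, without its coefficient, restricts to a $G_\Q$-equivariant map $\Q_p(1)\to V\otimes V$. This map lands in $\bigwedge^2V=\Q_p(1)$ because $\mathrm{End}_{G_\Q}(V)=\Q_p$. The resulting scalar is symmetric and bilinear in $(\phi_i,\phi_j)$, and is the degree when $\phi_i=\phi_j$. It is therefore $\sG_{ij}$, so the bracket kills $H_2$ when $m(\sG)=0$.

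In both cases we may thus push out to a $G_F$-equivariant central extension of Lie algebras
\[
0\longrightarrow Z\longrightarrow\uu\longrightarrow H\longrightarrow0
\]
with $[\mu,\mu']=[\phi\mu,\phi\mu']$. We regard $\uu$ also as a group, under $\mu*\mu'=\mu+\mu'+\frac12[\mu,\mu']$.

Let $L\supset F$ be a field and $x\in Y(L)$. Choosing a point of the $\uu$-torsor of paths from $o$ to $x$ gives a cochain $u:G_L\to\uu$ with $u(gg')=u(g)*gu(g')$. We call $u$ a \emph{path cocycle} of $x$. Its image in $H$ is a Kummer cocycle of $x-o$, and $a=\phi u$ is a Kummer cocycle of the point $(\phi_i(x)-\phi_i(o))_i$. The other path cocycles of $x$ are $u^\mu(g)=(-\mu)*u(g)*g\mu$, for $\mu\in\uu$. Expanding the group law gives
\begin{equation}\label{eq:path}
du=-\tfrac12[a,a],\qquad u^\mu=u+d\mu-\tfrac12\big([v,a+dv]-[a,v]\big).
\end{equation}
Here $v=\phi\mu$, and brackets of cochains are cup products.

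\subsection{Local terms}
Let $\iota:F\to\overline\Q_\ell$ be an embedding, let $L\supset\iota(F)$ be a finite extension of $\Q_\ell$, and let $x\in Y(L)$. By Section \ref{sec:norm}, $x$ has a path cocycle $u^+$ such that the components of $\phi u^+$ are normalised. We call such a path cocycle normalised too.

By \eqref{eq:path}, $u^+$ is an ordinary cocycle modulo $Z^+$. Two choices of $u^+$ differ by some $\mu$ with $\phi\mu\in W^+$, hence by a coboundary modulo $Z^+$. We obtain a class
\[
\kappa(x)\in H^1(L,\uu/Z^+),
\]
which depends only on the isomorphism class of the path torsor.

Let $D=\sum n_x\,x$ be a principal divisor on $X$ supported on $Y(L)$. The image of $\sum n_x\kappa(x)$ in $H^1(L,H)$ is the Kummer class of $D$, which is zero. Since $H^0(L,H)=0$, the sum comes from a unique class $\cl(D)\in H^1(L,Z/Z^+)$. The subspaces $\mathrm{End}(V)^+$ and $Z^+$ are orthogonal, so we can set
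\[
\lambda_\iota(D):=\frac1{[L:\Q_\ell]}\,\inv_L\big(c^+\cup\cl(D)\big).
\]
This is additive in $D$ and is unchanged when $L$ is enlarged.

\subsection{The global formula}

\begin{proposition}\label{prop:rec}
Let $t\in\mathcal T(\Z)$ and $D=\pi^*(t)-\pi^*(0)$. Then
\[
m(\sH(t))-m(\sH(0))=\frac1{[F:\Q]}\sum_{\ell\in S}\ \sum_{\iota:F\to\overline\Q_\ell}\lambda_\iota(D).
\]
\end{proposition}
\begin{proof}
Write $D=\sum n_x\,x$, and let $K\supset F$ be a number field over which the points $x$ are rational. These points and $o$ are $S$-integral on $Y$. Their path torsors are therefore unramified outside $S$ \cite[Section 2]{Kim}, and we may choose path cocycles $u_x:\mathfrak G\to\uu$.

For each $w$ choose $\mu_{x,w}\in\uu$ such that $u^+_{x,w}:=u_x^{\mu_{x,w}}$ is normalised on $G_{K_w}$. Applying $\phi$ to $(u_x,u_{x,w}^+,\mu_{x,w})$ gives a cocycle $\widetilde a_x=(a_x,a^+_{x,w},v_{x,w})$. Its components $\widetilde a_{x,i}$ represent the points $\phi_i(x)-\phi_i(o)$ in $\widetilde H^1(K,V)$.

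As $D$ is principal, there is $\nu\in\uu$ such that $z:=\sum n_xu_x-d\nu$ takes values in $Z$. Put
\[
z_w:=\sum n_xu_{x,w}^+-d\Big(\nu+\sum n_x\mu_{x,w}\Big).
\]
By \eqref{eq:path},
\[
dz=-\tfrac12\sum n_x[a_x,a_x],\qquad z_w=z-\tfrac12\sum n_x\big([v_{x,w},a_{x,w}^+]-[a_x,v_{x,w}]\big).
\]
So $z_w$ takes values in $Z$, and it represents the class $\cl_w(D)$ formed over $K_w$. The same two formulae give, in the Selmer complex of $Z$,
\[
\tfrac12\sum n_x[\widetilde a_x,\widetilde a_x]+\widetilde d(z,0,0)=(0,-dz_w,-z_w).
\]
By \eqref{eq:comm}, the class of $\frac12[\widetilde a_x,\widetilde a_x]$ is $\sum m_{ij}\,\widetilde a_{x,i}\cup\widetilde a_{x,j}$. Hence
\[
\sum_xn_x\sum_{i,j}m_{ij}\,\widetilde a_{x,i}\cup\widetilde a_{x,j}=-\sum_w\jmath_w\big(\cl_w(D)\big)\quad\text{in }\widetilde H^2(K,Z).
\]
Multiply on the left by $c$ and apply $\mathrm{tr}_K$. Associativity and \eqref{eq:j} give
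\[
\sum_xn_x\sum_{i,j}m_{ij}\wt{\phi_i(x)-\phi_i(o)}{\phi_j(x)-\phi_j(o)}_K=\sum_w\inv_w\big(c^+\cup\cl_w(D)\big).
\]
The terms involving $o$ cancel, because $\sum n_x=0$ and $\sum n_x\phi_i(x)=0$. It remains to divide by $[K:\Q]$. Each $w|\ell$ corresponds to $[K_w:\Q_\ell]$ embeddings of $K$ in $\overline\Q_\ell$, each $\iota$ has $[K:F]$ extensions to $K$, and $D$ is defined over $\Q$. The proposition follows.
\end{proof}

\section{The derivative of the local term at $p$}

\subsection{Double integrals}\label{sec:double}
Fix $t_0\in\mathcal T(\Z_p)$ and a local parameter $\tau$ on $\PP^1_{\Q_p}$ at $t_0$. The function field $\Qpb(X)$ has $n$ embeddings $x_1^*,\dots,x_n^*$ over $\Qpb(\PP^1)$ into $\mathscr P:=\Qpb((\tau^{1/n!}))$. They describe the branches of $\pi^{-1}(t)$ for $t$ near $t_0$. Their images generate the function field $\mathscr F$ of the Galois closure $\widetilde X$ of $\pi$. Put $\mathscr H:=\Omega_{\mathscr F}/d\mathscr F$, which contains $H^1_\dR(\widetilde X)$.

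An \emph{integral} is an element $y\in\mathscr P$ with $dy\in\Omega_{\mathscr F}$. Let $\mathscr K\subset\mathscr P$ be the field generated by the integrals; it contains $\mathscr F$. We call $I\in\mathscr P$ a \emph{double integral with symbol} $\xi\in\mathscr H\otimes\mathscr H$ if
\[
dI=\sum_\nu y_\nu\theta_\nu,\qquad\xi=\sum_\nu[dy_\nu]\otimes[\theta_\nu]
\]
for finitely many integrals $y_\nu$ and forms $\theta_\nu\in\Omega_{\mathscr F}$. The last assertion of Theorem A means that $\lambda_p$ is a double integral with symbol
\[
\xi_m:=\sum_{\alpha=1}^n\sum_{i,j}m_{ij}\ x_\alpha^*\phi_j^*\eta\otimes x_\alpha^*\phi_i^*\omega ,
\]
where $\omega$ and $\eta$ are as in Lemma \ref{lem:exp} below. This section proves the following result.

\begin{proposition}\label{prop:an}
Let $\iota:F\to\Qpb$. For $t\in\mathcal T(\Z_p)$ near $t_0$, the function $\lambda_\iota(\pi^*(t)-\pi^*(t_0))$ is given by a convergent series in $\Q_p[[\tau]]$, which is a double integral with symbol $\xi_m$.
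\end{proposition}

Let $L/\Q_p$ be a finite Galois extension containing $\iota(F)$ and all extensions of $\Q_p$ of degree at most $n$. For a de Rham representation $M$ of $G_L$, put $D(M):=(M\otimes B_\dR)^{G_L}$ and $\mathrm{tg}(M):=D(M)/\Fil^0$. Let $B_e:=B_{\mathrm{cris}}^{\varphi=1}$. The Bloch--Kato exponential $\exp:\mathrm{tg}(M)\to H^1(L,M)$ is the connecting map attached to the sequence $0\to\Q_p\to B_e\to B_\dR/B_\dR^+\to0$ \cite{BK}. Recall that $D(V)=D(V^+)\oplus\Fil^0D(V)$ is dual to $H^1_\dR(A/L)$.

\begin{lemma}\label{lem:exp}
There is a basis $\omega,\eta$ of $H^1_\dR(A/\Q_p)$, independent of $L$, such that $\omega$ kills $\Fil^0D(V)$, $\eta$ kills $D(V^+)$, and
\[
\inv_L\big(c^+\cup\exp(\Gamma)\big)=-\mathrm{Tr}_{L/\Q_p}\big((\omega\otimes\eta)(\Gamma)\big)\qquad\text{for all }\Gamma\in\mathrm{tg}(Z/Z^+).
\]
\end{lemma}
\begin{proof}
The subrepresentation $(V^+\otimes V^-)\oplus(V^-\otimes V^+)\cong\Q_p(1)^2$ of $Z/Z^+$ has the same tangent space as $Z/Z^+$. The class $c^+$ pairs with its two summands through $\delta^+$ and $\delta^-$ respectively. For $\Q_p(1)$, the map $\exp$ is the usual exponential $L\to\mathcal O_L^*\widehat\otimes\Q_p$. By local class field theory, the unramified $\delta^-$ contributes zero and $\delta^+$ contributes $\pm\mathrm{Tr}_{L/\Q_p}$. The form $\omega\otimes\eta$ also kills the second summand and is non-zero on the first, so it suffices to scale $\eta$.
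\end{proof}

\subsection{The comparison theorem}
We use the \'etale--de Rham comparison for unipotent path torsors, pushed out to $\uu$. For good reduction it is part of \cite{Kim}. For arbitrary reduction it is proved in \cite{Bet}, where Part 3 rests on Shimizu's monodromy theorem \cite{Shi}.

\begin{theo}\label{th:comp}
The representation $\uu$ is de Rham. The de Rham paths from $o$ form an algebraic right $D(\uu)$-torsor $\mathcal P$ over $Y_L$, with a connection and an algebraic reduction $\Fil^0\mathcal P$ to $\Fil^0D(\uu)$. They have the following properties.

$1.$ The push-out of $\mathcal P$ to $D(H)=H^1_\dR(X/L)^*$ is classified, up to a universal sign, by the identity of $H^1_\dR(X/L)$.

$2.$ If $u$ is a path cocycle of $x\in Y(L)$, then $\mathcal P_x(L)$ is the set of $\sigma\in\uu\otimes B_\dR$ with $u(g)*g\sigma=\sigma$ for all $g\in G_L$. The subset $\Fil^0\mathcal P_x(L)$ consists of those $\sigma$ lying in $\uu\otimes B_\dR^+$.

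$3.$ For $x\in Y(L)$ close enough to a given $x_0\in Y(L)$, parallel transport $\mathcal P_{x_0}\to\mathcal P_x$ is induced by an isomorphism between the $(\varphi,N,G_L)$-modules of the coordinate rings of the two path torsors.
\end{theo}

A de Rham representation satisfies $M\otimes B_e=(D_{\mathrm{pst}}(M)\otimes B_{\mathrm{st}})^{\varphi=1,N=0}$. So in Part 3 parallel transport comes from a Galois-equivariant isomorphism of torsors over $B_e$. Given path cocycles $u_0$ of $x_0$ and $u$ of $x$, it is therefore $\sigma\mapsto\beta*\sigma$, where
\begin{equation}\label{eq:beta}
\beta\in\uu\otimes B_e,\qquad u(g)*g\beta=\beta*u_0(g).
\end{equation}

\subsection{Proof of Proposition \ref{prop:an}}
Take $x_0$ and $x$ as above, with $u_0$ and $u$ normalised. Put $\uu^+:=\phi^{-1}(W^+)$. On $\uu^+/Z^+$ the law $*$ is addition.

\subsubsection{Step I}
We claim that $\beta\in\uu^+\otimes B_e$. By \eqref{eq:beta}, its image $\beta^-$ in $W^-\otimes B_e$ is Galois invariant. As $W^-$ is unramified, $\beta^-\in H^0(L,W^-)$. This group is zero in the good ordinary case.

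In the multiplicative case, lift $\beta^-$ to $v\in W$. Then
\[
\phi u_0-\phi u=dv+d(\phi\beta-v),\qquad\phi\beta-v\in W^+\otimes B_e.
\]
The classes in $H^1(L,\Q_p(1))$ which become trivial over $B_e$ are those of valuation zero. Since $\phi u_0$ and $\phi u$ are normalised, the class of $dv$ has valuation zero. But this class is $\pm\beta^-\cdot q_A$, so $\beta^-=0$.

\subsubsection{Step II}
The image in $W^-\otimes B^+_\dR$ of a point of $\Fil^0\mathcal P_{x_0}(L)$ is Galois invariant, and $\Fil^0D(\uu)$ surjects onto $D(W^-)$. Hence $\Fil^0\mathcal P_{x_0}(L)$ contains a point $\sigma_0\in\uu^+\otimes B_\dR^+$. Extend it to an algebraic section $\sigma$ of $\Fil^0\mathcal P$ on a Zariski neighbourhood of $x_0$. Let $\Omega$ be the connection form of $\sigma$, a $D(\uu)$-valued rational differential on $X_L$. Then
\[
\sigma(x)=\beta*\sigma_0*\gamma(x),
\]
where $\gamma$ is the analytic $D(\uu)$-valued solution of
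\[
d\gamma=\Omega+\tfrac12[y,dy],\qquad y:=\phi\gamma,\qquad\gamma(x_0)=0.
\]

Write $y=y^++y^0$ according to $D(W)=D(W^+)\oplus\Fil^0D(W)$. Choose a linear section $\rho:\Fil^0D(W)\to\Fil^0D(\uu)$ of $\phi$, and put
\[
\gamma^+:=\gamma*\big(-\rho(y^0)\big)=\gamma-\rho(y^0)-\tfrac12[y^+,y^0]\in D(\uu^+).
\]
The element $\beta*\sigma_0*\gamma^+=\sigma(x)*(-\rho(y^0))$ lies in $\uu\otimes B_\dR^+$. Its three factors on the left lie in $\uu^+\otimes B_\dR$. Hence $-\beta\equiv\gamma^+$ in $(\uu^+/Z^+)\otimes B_\dR/B_\dR^+$. By \eqref{eq:beta} we also have $u-u_0\equiv d(-\beta)$ modulo $Z^+$. Therefore
\begin{equation}\label{eq:kappa}
\kappa(x)-\kappa(x_0)=\exp\big(\gamma^+(x)\big)\quad\text{in }H^1(L,\uu/Z^+).
\end{equation}

In $\mathrm{tg}(\uu/Z^+)$ both $[y^+,dy^+]$ and $[y^0,dy^0]$ vanish. Differentiating the definition of $\gamma^+$ thus gives
\[
d\gamma^+=\Omega-\rho(dy^0)+[y^0,dy^+].
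\]
Extend $-\omega\otimes\eta$ to an $L$-linear form $\psi$ on $\mathrm{tg}(\uu/Z^+)$. As $dy=\phi\Omega$ is rational, we obtain
\begin{equation}\label{eq:dpsi}
d\psi(\gamma^+)=\theta+\sum_{i,j}m_{ij}\,\eta(y_j)\,\omega(dy_i)
\end{equation}
for a rational differential $\theta$. By Theorem \ref{th:comp}(1), the forms $\eta(dy_j)$ and $\omega(dy_i)$ represent $\phi_j^*\eta$ and $\phi_i^*\omega$, up to a common sign.

\subsubsection{Step III (conclusion)}
Apply Step II at each point above $t_0$. For $t$ near $t_0$, let $\Gamma(t)\in\mathrm{tg}(\uu/Z^+)$ be the sum of the $\gamma^+(x)$ over the fibre of $t$. It is symmetric in the branches through each point, so it is a convergent power series in $\tau$ with coefficients in $\mathrm{tg}(\uu/Z^+)$.

Put $D=\pi^*(t)-\pi^*(t_0)$. By \eqref{eq:kappa}, $\exp\Gamma(t)$ is the image of $\cl(D)$, so it dies in $H^1(L,H)$. The exponential of $H$ is injective \cite[Example 3.10.1]{BK}. Hence $\Gamma(t)\in\mathrm{tg}(Z/Z^+)$ and $\cl(D)=\exp\Gamma(t)$. Lemma \ref{lem:exp} gives
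\[
\lambda_\iota(D)=\frac1{[L:\Q_p]}\,\mathrm{Tr}_{L/\Q_p}\,\psi(\Gamma(t)).
\]
By \eqref{eq:dpsi}, the series $\psi(\Gamma)\in L[[\tau]]$ is a double integral with symbol $\xi_m$. The action of $G_{\Q_p}$ on coefficients permutes the branches and fixes $\xi_m$. So each conjugate series is a double integral with the same symbol. Since $\tau(t)\in\Q_p$, the function $\lambda_\iota(D)$ is given by the average of these conjugates. This proves the proposition. \qed

\section{Independence of double integrals}

Keep the notation of Section \ref{sec:double}. We use Ostrowski's theorem \cite[Section 2]{Kol}. Let $\mathscr E\subset\mathscr P$ be a differential subfield containing $\Qpb$. If elements of $\mathscr P$ have their derivatives in $\mathscr E$ and are algebraically dependent over $\mathscr E$, then a non-trivial $\Qpb$-linear combination of them lies in $\mathscr E$.

\begin{lemma}\label{lem:sym}
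If a double integral with symbol $\xi$ lies in $\mathscr K$, then $\xi$ is a symmetric tensor.
\end{lemma}
\begin{proof}
Call it $I$. An integral whose differential is exact lies in $\mathscr F$. We can therefore choose integrals $y_1,\dots,y_N$ with linearly independent classes $[dy_\nu]$ such that
\[
I\in\mathscr F(y_1,\dots,y_N),\qquad dI=\theta_0+\sum y_\nu\theta_\nu,\qquad\xi=\sum[dy_\nu]\otimes[\theta_\nu].
\]
By Ostrowski's theorem the $y_\nu$ are algebraically independent over $\mathscr F$. The partial derivatives $\partial_\nu=\partial/\partial y_\nu$ commute with $d/d\tau$, since the commutators kill $\mathscr F$ and every $y_\mu$. Hence $d(\partial_\nu I)=\theta_\nu$, and $g_{\mu\nu}:=\partial_\mu\partial_\nu I$ is a constant. It follows that $\partial_\nu I-\sum_\mu g_{\mu\nu}y_\mu\in\mathscr F$, so $[\theta_\nu]=\sum_\mu g_{\mu\nu}[dy_\mu]$. As $g_{\mu\nu}=g_{\nu\mu}$, the tensor $\xi$ is symmetric.
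\end{proof}

\begin{lemma}\label{lem:inj}
Let the pencil be doubly transitive and let $m\in M_r(\Qpb)$. If $\xi_m$ is symmetric, then $m=0$.
\end{lemma}
\begin{proof}
View the $x_\alpha$ as morphisms $\widetilde X\to X$, and let $N$ be their common degree. On $H^1_\dR(X)$ we have $x_{1*}x_1^*=N$. We also have $\sum_\alpha x_\alpha^*=0$, because this map factors through $H^1_\dR(\PP^1)$. By double transitivity, $x_{1*}x_\alpha^*$ is the same for all $\alpha\neq1$, so it equals $-N/(n-1)$. Hence
\[
(x_{1*}\otimes x_{1*})(\xi_m)=\frac{nN^2}{n-1}\sum_{i,j}m_{ij}\,\phi_j^*\eta\otimes\phi_i^*\omega .
\]
The $2r$ classes $\phi_i^*\omega$, $\phi_j^*\eta$ are linearly independent, since the Jacobian of $X$ surjects onto $A^r$. So the right side is symmetric only for $m=0$.
\end{proof}

Ostrowski's theorem over $\mathscr K$ and the two lemmas give the following.

\begin{proposition}\label{prop:ind}
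Let the pencil be doubly transitive. As $m$ runs through a linearly independent set of matrices, any double integrals with symbols $\xi_m$ are algebraically independent over $\mathscr K$.
\end{proposition}

\section{Proofs of the main results}

\subsection{Proof of Theorem A}
For $t\in\mathcal T(\Z_\ell)$ put
\[
\lambda_\ell(t):=\frac1{[F:\Q]}\sum_{\iota:F\to\overline\Q_\ell}\lambda_\iota\big(\pi^*(t)-\pi^*(0)\big).
\]
The formula is Proposition \ref{prop:rec}, and the description of $\lambda_p$ follows from Proposition \ref{prop:an}. Let $\ell\neq p$. The fibres above $\mathcal T(\Z_\ell)$ all lie in $Y(L)$ for a single finite extension $L/\Q_\ell$. The isomorphism class of the path torsor is a locally constant function on $Y(L)$, by \cite{KT} and \cite{Bet}. So $\kappa$ is locally constant, and hence so is $\lambda_\ell$. \qed

\subsection{Proof of Theorem B}
We prove a stronger statement, which allows for the logarithms in Lemma \ref{lem:exc}.

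\begin{proposition}\label{prop:fin}
Let the pencil be doubly transitive. Let $R(\sH,\mathbf z)$ be a polynomial over $\Qpb$ in an $r\times r$ matrix $\sH$ and an $r\times n$ matrix $\mathbf z$, whose part of highest degree in $\sH$ is non-zero and independent of $\mathbf z$. Then only finitely many $t\in\Z$ admit an ordering $x_1,\dots,x_n\in X(\Qpb)$ of the fibre with
\[
R\Big(\sH(t),\big(\log_A\phi_i(x_\alpha)\big)_{i,\alpha}\Big)=0.
\]
If $R$ is invariant under translation of $\sH$ by multiples of $\sG$, the same holds for $t\in\Q$.
\end{proposition}
\begin{proof}
Let $m$ run through a basis of $M_r(\Q_p)$ in the first case, and of the subspace $\{m:m(\sG)=0\}$ in the second. Then $R$ is a polynomial in the $m(\sH)$ and $\mathbf z$, and Theorem A applies to each $m$ on the relevant set of $t$.

Suppose that there are infinitely many solutions. By compactness, a sequence of distinct solutions converges $p$-adically to some $t_0$. Each $\lambda_\ell$ with $\ell\neq p$ takes finitely many values, so we may assume that all of them are constant along the sequence. We may also assume, after choosing roots of $\tau(t)$ and renumbering the branches, that the orderings are those given by the branches.

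Along the sequence, $m(\sH(t))$ is then the value of a convergent double integral $I_m$ with symbol $\xi_m$. The logarithms are the values of convergent integrals, which lie in $\mathscr K$. Substituting these series in $R$ gives a convergent series in $\tau^{1/n!}$ whose zeros accumulate at $0$. It is therefore zero. By the hypothesis on $R$, this is a non-trivial algebraic relation among the $I_m$ over $\mathscr K$, contrary to Proposition \ref{prop:ind}.
\end{proof}

Parts 1 and 2 of Theorem B are the case where $R$ does not involve $\mathbf z$. For the last assertion, take for $R$ a principal minor of $\sH-\sH^\top$ of size $2\lfloor r/2\rfloor$. \qed

\subsection{Proof of Theorem C}
By \eqref{eq:fe} and Lemma \ref{lem:exc}, up to non-zero constants,
\[
\mathcal R_t(k,1)=(k-2)^{r+e}\det\sH(t),\qquad\mathcal R_t(2,s)=(s-1)^{r+e}\det\big(\sH(t)+\sH(t)^\top+\sM(t)\big).
\]
Here $e$ is the number of Tate periods, and $\sM(t)=0$ in the good ordinary case. In the multiplicative case, the places $w|p$ are the $G_{\Q_p}$-orbits on the fibre, and
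\[
\sM(t)_{ij}=\varepsilon\sum_w\frac{\sum_{x\in w}\log_A\phi_i(x)\cdot\sum_{x\in w}\log_A\phi_j(x)}{\#w\cdot\log_p(q_A)}.
\]
For each of the finitely many partitions of $\{1,\dots,n\}$, this is a fixed polynomial in $\mathbf z$. Part 2 now follows from Proposition \ref{prop:fin}.

For Part 1, let $R$ be the resultant, with respect to a variable $b$, of
\[
\det(\sH+b\,\sG)\qquad\text{and}\qquad\det(\sH+\sH^\top+2b\,\sG+\sM).
\]
If $\mathcal R_t=0$, then $b=0$ is a common root, so $R$ vanishes at $t$. Moreover $R$ is invariant under translation of $\sH$ by multiples of $\sG$. It is homogeneous of degree $r^2$ in $(\sH,\sM)$, so its part of degree $r^2$ in $\sH$ is obtained by setting $\sM=0$.

It remains to see that this part is non-zero. Write $\sG=g^\top g$ over $\Qpb$, and take $\sH=g^\top\mathsf Ng$, where $\mathsf N$ has entries $1$ above the diagonal and $0$ elsewhere. The first polynomial is then a non-zero multiple of $b^r$. The second does not vanish at $b=0$, because $\det(\mathsf N+\mathsf N^\top)=(-1)^{r-1}(r-1)$ and $r\geq2$. So Proposition \ref{prop:fin} applies to $R$. \qed

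\subsection{Proof of Theorem D}\label{sec:D}
In both parts we use a pencil with $n=2$ whose involution acts on the $\phi_i$ by $-1$. The pairing over $K_t$ is the orthogonal sum of its restrictions to the two eigenspaces of the involution. The minus part is, up to a factor $2$, the height-weight pairing of $A_d/\Q$. It contains the $P_i(t)$, and one Tate period if $e_d=1$. Thus $\mathcal R_t$ is divisible by the regulator of $A_d$ formed with these elements.

For Part 1 take $X=A$, $\pi=x$ and $\phi_1=\mathrm{id}$. By Theorem C(2), for all but finitely many integers $t$ under consideration, the regulator of $A_d$ on $P_1(t)$ and the Tate period is non-zero on the line $k=2$. By \cite[Section 6.5]{Ven}, this means that $P_1(t)$ has non-zero Schneider height. In particular $A_d(\Q)$ is infinite, so Theorem D of \cite{Ven} applies. It states that $L_p(A_d/\Q,s)$ vanishes to order at least two, and that its second derivative at $s=1$ is a non-zero multiple of the Schneider height of a point $\mathbf P\in A_d(\Q)\otimes\Q$. This point is non-zero exactly when the analytic rank is one. In that case $A_d(\Q)$ has rank one by Gross--Zagier and Kolyvagin, so $\mathbf P$ is a non-zero multiple of $P_1(t)$. Part 1 follows.

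For Part 2 note that $f(t^2x(t))=t^6f(x(t))$. Let $X$ be the smooth projective model of $y^2=f(x(t))$, and take
\[
\pi=t,\qquad\phi_1=(x(t),y),\qquad\phi_2=(t^2x(t),t^3y).
\]
The curve is geometrically connected, since $f(x(t))$ has triple poles at $t^2=-1$. The quotient $\phi_2^*\omega/\phi_1^*\omega=-t^3(t^2+2)/(2t^2+1)$ is not constant, so this is a pencil of rank two. By Theorems B and C(1), for all but finitely many $t\in\Q$ we have $\cc{P_1(t)}{P_2(t)}\neq0$, and the regulator of $A_d$ on these points (and the Tate period, if $e_d=1$) is non-zero.

Let $\mathscr R$ be the local ring of the two-variable family at $(2,1)$. The Selmer complex of the twisted family is a perfect complex over $\mathscr R$, whose reduction is the Selmer complex of the twist of $V$ (cf.\ \cite[Section 4.3]{Ven}). This reduction has cohomology only in degrees $1$ and $2$. The two groups are dual, of dimension $\varrho+e_d$, where $\varrho$ is the corank of the $p^\infty$-Selmer group of $A_d$ \cite[Sections 6.3 and 12.5.9]{Ne}.

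The complex is therefore represented by a square matrix of size $\varrho+e_d$ with entries in the maximal ideal of $\mathscr R$. By definition, $L_p^{\mathrm{alg}}(A_d,k,s)$ is its determinant, which is well defined up to a unit. The linear part of the matrix is the Bockstein map. So $L_p^{\mathrm{alg}}$ vanishes to order at least $\varrho+e_d$, and its term of that degree is a non-zero multiple of the determinant of the height-weight pairing.

We have $\varrho\geq2$. If $\varrho>2$, the order exceeds $2+e_d$. If $\varrho=2$, the term of degree $2+e_d$ is a non-zero multiple of the regulator above, which is non-zero. When $e_d=0$, the restriction of that regulator to $s=k/2$ is $(k/2-1)^2\big(\cc{P_1(t)}{P_2(t)}\big)^2\neq0$. This completes the proof. \qed

\end{document}
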